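\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bfseries\Large Holography of BPS surface operators to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the correlation functions of chiral primary operators with the dilatation invariant surface operators of Koh and Yamaguchi in $\N=4$ super Yang-Mills theory. First we take their 1/4 BPS example and evaluate the probe D3-brane correlator of dimension two exactly, as a complete elliptic integral. Next we treat the general 1/16 BPS operator and an arbitrary chiral primary of dimension $\Delta$. We obtain a formula exact in $\lambda/\beta^2$, where $\beta$ is the strength of the singularity. Its expansion generically contains a logarithm at order $\Delta$. For operators with one scalar, the correlators are all polynomial in the coupling if and only if the brane is a union of 1/2 BPS branes. Finally we compare with the gauge theory. The leading terms always agree, and $\Delta$-loop wrapping diagrams reproduce the coefficient of the logarithm. However, the second order terms cannot agree with two-loop perturbation theory for all $\Delta$, unless the brane is a union of 1/2 BPS branes.
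\end{abstract}

\tableofcontents

\section{Introduction}

Surface operators in $\N=4$ super Yang-Mills theory can be defined by prescribing a codimension two singularity of the fields \cite{GW}. In the 1/2 BPS case a complex scalar has a simple pole with residue $\beta$, and the gravity dual is a probe D3-brane or a bubbling geometry \cite{GW,GM}. Drukker, Gomis and Matsuura computed the correlation functions with chiral primary operators (CPO's) in the gravity side and found polynomials in $\lambda/\beta^2$ \cite{DGM}. Choi, Gomis and Izquierdo Garc\'ia later showed by localization that these correlators are polynomial in the gauge theory, and that supergravity gives them exactly in the planar limit \cite{CGI}. See \cite{BBFF} for recent developments.

Koh and Yamaguchi introduced a much larger class of surface operators, in which the scalars are multivalued algebraic functions \cite{KY}. These are 1/16 BPS in general and are dual to holomorphic D3-branes. For the 1/4 BPS operators with one scalar, they matched the leading term of the CPO correlators with the classical gauge theory and computed the first correction in the gravity side. Related holomorphic configurations are studied in \cite{KL,AGS,RRR}, but we know of no published computation of the higher corrections.

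Two questions are raised in \cite{KY}. One is whether the series in $\lambda/\beta^2$ terminates, as it does in the 1/2 BPS case. The other is whether its coefficients can be recovered from perturbation theory, as happens at one loop in the D3-D5 system \cite{BLIKW}. A footnote in \cite{KY} warns that the order of limits could spoil such a comparison.

In this paper we compute the probe brane correlators to all orders, for all the operators of \cite{KY} and all CPO's. The main result is eq.~\eqref{main}. It has the following consequences.
\begin{enumerate}
\item The leading term equals the classical gauge theory value for every 1/16 BPS operator. Holomorphic CPO's receive no correction at all.
\item If the scalars have no zeros, the coefficients below order $\Delta$ are explicit differential polynomials. From order $\Delta$ on, logarithms of $\lambda/\beta^2$ appear, and we give all their coefficients.
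\item For operators with one scalar, the series terminates for all CPO's only when the brane is a union of 1/2 BPS branes. For the main example of \cite{KY}, the $\Delta=2$ correlator is an elliptic integral.
\item For every operator that is not a union of 1/2 BPS branes, the second order term has a dependence on $\Delta$ that Feynman diagrams cannot produce. The agreement of \cite{CGI} therefore does not extend to these operators.
\end{enumerate}
We also check the formula in the gauge theory for every $\Delta$. The integrand of the $\Delta$-loop wrapping diagrams equals the long distance part of the brane integrand, up to a total derivative.

The rest of the paper is arranged as follows. In section \ref{sec:ex} we solve the 1/4 BPS example. In section \ref{sec:gen} we derive the general formula and its expansion. In section \ref{sec:gauge} we compare with the gauge theory, and section \ref{sec:disc} contains a discussion. Conventions and technical steps are collected in the appendices.

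\section{An example of 1/4 BPS surface operator in the gravity side}
\label{sec:ex}

\subsection{Definition of the correlation functions}

We take the gauge group $U(N)$ and coordinates $z=(z^1,z^2)\in\Cb^2$. A surface operator $\cO_\Sigma$ of \cite{KY} is specified by a classical solution for the complex scalars $\Phi_\alpha=\phi_{2\alpha-1}+i\phi_{2\alpha}$,
\begin{equation}
\Phi_\alpha=\diag\big(\chi^\alpha_{(1)}(z),\dots,\chi^\alpha_{(n)}(z),0,\dots,0\big),\qquad \alpha=1,2,3 .
\label{bg}
\end{equation}
The $\chi_{(i)}$ are the branches of algebraic functions, homogeneous of degree $-1$. A flat gauge field cancels their monodromy. We keep $n$ fixed as $N\to\infty$, and we write $\beta$ for the overall size of $|z||\chi|$.

Let $S\subset\Cb^2\times\Cb^3$ be the complex surface formed by the graphs of the $\chi_{(i)}$. The dual D3-brane wraps $S$ in
\begin{equation}
ds^2=|\omega|^2|dz|^2+\frac{|d\omega|^2}{|\omega|^2},\qquad
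\omega=\frac{\chi}{\sqrt\ep},\qquad \ep\equiv\frac{\lambda}{4\pi^2}.
\end{equation}

A CPO is given by a harmonic polynomial $H$ on $\mathbb R^6=\Cb^3$, homogeneous of degree $\Delta\ge2$. We define
\begin{equation}
\cO_H=\frac{(2/\ep)^{\Delta/2}}{\sqrt\Delta}\Tr H(\phi),\qquad
\cG_H(\zeta)=\frac{\langle \Tr H(\phi)(\zeta)\cdot\cO_\Sigma\rangle}{\langle\cO_\Sigma\rangle}.
\label{defG}
\end{equation}
We always choose $\zeta$ so that the $n$ branches are holomorphic and nonzero near $\zeta$. We use the abbreviations
\begin{equation}
v=z-\zeta,\qquad r=|v|^2|\chi|^2,\qquad \rho=r/\ep .
\end{equation}

\subsection{Correlation functions from a plane curve}

In this section only $\chi\equiv\chi^1$ is nonzero. By homogeneity, $S$ is then described by
\begin{equation}
P(q)=0,\qquad q=(z^1\chi,\,z^2\chi),
\end{equation}
for a polynomial $P$ of some degree $D$. We omit homogeneous factors of $P$, since they do not contribute a branch. The top degree part of $P$ is nonzero at $\zeta$, because $\chi$ is finite there.

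On the brane, $H$ is a combination of monomials $\chi^a\bar\chi^b$ with $a+b=\Delta$. The R-charge is $k=a-b$. In our normalization the integral found in section 3.4 of \cite{KY} reads
\begin{equation}
\cG_{ab}=\frac{\Delta(\Delta+1)}{\pi^2}\,\ep^\Delta\int_S d^4x\;
\frac{\chi^a\bar\chi^b\,|\chi|^2\,|\zeta^m\del_m\chi|^2}{(\ep+|v|^2|\chi|^2)^{\Delta+2}} .
\end{equation}
Our overall sign is that of $-\delta S_{D3}$, as required by the weight $e^{-S_{D3}}$.

The integral simplifies in the variable $p=v\chi\in\Cb^2$. Using $z^m\del_m\chi=-\chi$, the Jacobian is
\[
\det(\del p/\del z)=\chi(\chi+v^m\del_m\chi)=-\chi\,\zeta^m\del_m\chi .
\]
Since $q=p+\chi\zeta$, we obtain
\begin{equation}
\cG_{ab}=\frac{\Delta(\Delta+1)}{\pi^2}\int_{\Cb^2}\frac{\ep^\Delta\,d^4p}{(\ep+|p|^2)^{\Delta+2}}
\sum_{\chi:\;P(p+\chi\zeta)=0}\chi^a\bar\chi^b .
\label{curve}
\end{equation}
The weight has unit integral. Thus the correlator is an average over all lines parallel to $\zeta$, and each line contributes its $D$ intersections with the curve $P=0$. The line through the origin gives the classical value.

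For $a=b=1$ one integration is elementary. Set $|\zeta|=1$ and use unitary coordinates $(x,w)$ on the $q$-plane, with $w$ along $\zeta$. If $w_l(x)$ are the $D$ solutions of $P=0$, the roots in \eqref{curve} are $w_l(x)-p_\parallel$, where $p=(x,p_\parallel)$. Integrating over $p_\parallel$ gives
\begin{equation}
\cG_{11}=D\ep+\frac{2\ep^2}{\pi}\int\frac{d^2x}{(\ep+|x|^2)^3}\sum_{l=1}^D|w_l(x)|^2 .
\label{G11}
\end{equation}

\subsection{Closed form of the dimension two correlator}

Let us now take the example of \cite{KY},
\begin{equation}
\chi=\pm\frac{\beta}{\sqrt{z^1z^2}},\qquad P=q^1q^2-\beta^2 .
\label{example}
\end{equation}
We put $d_m=|\zeta^m|$ and $\eta=(d_1^2+d_2^2)/(d_1d_2)$. The phases of $\zeta^m$ drop out of $\cG_{11}$, so we may take $\zeta=(\cos\vartheta,\sin\vartheta)$. Then
\[
w_\pm=\frac{-x\cos2\vartheta\pm\sqrt{x^2+2\beta^2\sin2\vartheta}}{\sin2\vartheta},\qquad
\sum_\pm|w_\pm|^2=\frac{2|x|^2\cos^22\vartheta+2|x^2+2\beta^2\sin2\vartheta|}{\sin^22\vartheta}.
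\]
We insert this into \eqref{G11}, use \eqref{elliptic}, and restore $|\zeta|$ by scaling. The result is
\begin{equation}
\cG_{11}=\frac{\ep\,(d_1^2+d_2^2)}{2d_1^2d_2^2}\left[1+\int_0^{\pi/2}d\theta\sqrt{\sin^2\theta+m^2\cos^2\theta}\right],
\qquad m=\frac{4\beta^2}{\ep\,\eta}.
\label{closed}
\end{equation}
The integral is the complete elliptic integral $E$ with parameter $1-m^2$. For large $m$,
\begin{equation}
\cG_{11}=\frac{2\beta^2}{d_1d_2}\left[1+\frac1m+\frac{\log4m-\frac12}{2m^2}+O\!\left(\frac{\log m}{m^4}\right)\right].
\label{closedexp}
\end{equation}
The first two terms are those of \cite{KY}. The third shows that the expansion does not terminate, and that it is not even a power series.

\section{General dilatation invariant BPS surface operators}
\label{sec:gen}

In this section all three scalars are allowed. We use $dd^c=\frac{i}{2\pi}\del\delb$ and the brackets $\{\cdot\}$, $\{\cdot,\cdot\}$ of appendix \ref{app:conv}. On $S$ we define
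\begin{equation}
\begin{gathered}
\sigma=\del\log|v|^2,\qquad \tau=\del\log|\chi|^2,\qquad \xi=\del\log(1+\rho),\\
A=dd^c\log|v|^2,\qquad B=dd^c\log|\chi|^2 .
\end{gathered}
\end{equation}
The form $A$ is pulled back from $\Pb^1$, so $A^2=0$ away from $v=0$.

Dilatation invariance enters as follows. The surface $S$ is a union of orbits of $(z,\chi)\to(tz,\chi/t)$ with $t\in\Cb^*$, and $B$ is pulled back from the curve of orbits. Hence any form multiplying $B$ can be restricted to an orbit, where $\chi$ changes only by an overall factor. With Euler's relation for $H$, this gives
\begin{equation}
B^2=0,\qquad dH\wedge d^c\log|\chi|^2\wedge B=\frac\Delta2\,H\,\{\tau\}\wedge B .
\label{euler}
\end{equation}

\subsection{Linearized action of the probe D3-brane}

We follow the prescription of \cite{DGM,KY}. The action is $S_{D3}=T_{D3}\int(\mathrm{vol}-C_4)$, with $T_{D3}=N/2\pi^2$ and $C_4=|\omega|^4d^4x$. The correlator of $\cO_H$ is $-\delta S_{D3}$, evaluated on the supergravity mode \cite{KRN,LMRS,BCFM}
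\begin{equation}
\begin{gathered}
s=c_\Delta\,e^{\Delta u}H(\omega/|\omega|)=c_\Delta\frac{H(\omega)}{(1+\rho)^\Delta},\qquad
u=\log\frac{|\omega|}{1+\rho},\qquad c_\Delta=\frac{\Delta+1}{2^{2-\Delta/2}N\sqrt\Delta},\\
h^{AdS}_{\mu\nu}=-\frac65\Delta\,s\,g_{\mu\nu}+\frac4{\Delta+1}\nabla_{(\mu}\nabla_{\nu)}s,\qquad
h^{S^5}=2\Delta\,s\,g^{S^5},\qquad \delta C_4=4*ds .
\end{gathered}
\end{equation}
Here the brackets denote the symmetric traceless part, and $*$ is the Hodge star of $AdS_5$, oriented by $dC_4$. The component of $\delta C_4$ along $S^5$ does not contribute, because the image of $S$ in $S^5$ has dimension at most three.

Up to an isometry, $u$ is the logarithm of the Poincar\'e radial coordinate. Hence $|du|=1$ and $\nabla\nabla u=du^2-g^{AdS}$, and the mode reduces to
\begin{equation}
h=2\Delta s\,(2g_\perp-g),\qquad g_\perp\equiv du^2+g^{S^5},\qquad \delta C_4=4\Delta s*du ,
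\end{equation}
where $g$ is the ten dimensional metric.

Let $J$ and $J_\perp$ be the $(1,1)$-forms associated with the Hermitian parts of $g$ and $g_\perp$. On a complex surface the variation of the volume form is $J\wedge\delta J$, so
\begin{equation}
\delta S_{D3}=T_{D3}\Delta\int_S s\,\big[2J\wedge(2J_\perp-J)-4*du\big].
\label{dS}
\end{equation}
To evaluate this, put $\theta=\tau-\xi$. Since $\xi=\frac{\rho}{1+\rho}(\sigma+\tau)$, we have $\sigma=\xi/\rho-\theta$ and $du=\re(\theta-\xi)$. The metric of $S^5$ is $(\im\tau)^2$ plus the Fubini-Study metric, whose $(1,1)$-form is $\pi B$. Therefore
\begin{align}
J/\pi&=\rho(A+\{\sigma\})+B+\{\tau\}=\rho A+B+(1+\rho)\{\theta\}+(1+\rho^{-1})\{\xi\},\nonumber\\
J_\perp/\pi&=B+\tfrac12\{\theta-\xi\}+\tfrac12\{\theta+\xi\}=B+\{\theta\}+\{\xi\},\nonumber\\
J\wedge(2J_\perp-J)&=2\pi^2\big[B\wedge(\{\theta\}+\{\xi\})-A\wedge(\rho^2\{\theta\}+\{\xi\})\big].
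\end{align}
For the Wess-Zumino term, note that $\re\tau$, $\sqrt\rho\re\sigma$ and $\sqrt\rho\im\sigma$ are orthonormal in $AdS_5$. The area form of the two remaining directions is $\pi\rho A$. Rotating $du$ by a right angle in the plane of the first two one-forms gives
\begin{equation}
*du=\pi\rho^2A\wedge\re(\xi/\rho+\theta)\wedge\im(\xi/\rho-\theta)=\pi^2A\wedge(\{\xi\}-\rho^2\{\theta\}),
\end{equation}
where the last equality holds on $S$.

The terms $\rho^2A\wedge\{\theta\}$ cancel in \eqref{dS}. Collecting the constants and using \eqref{defG}, we find
\begin{equation}
\cG_H=\Delta(\Delta+1)\int_S\frac{H}{(1+\rho)^\Delta}\Big[\{\xi\}\wedge(A-B)-\tfrac12\big(\{\tau\}-2\{\tau,\xi\}\big)\wedge B\Big].
\label{raw}
\end{equation}
With one scalar, $B=0$ and $\{\xi\}\wedge A=d^4p/\pi^2(\ep+|p|^2)^2$. This reproduces \eqref{curve}.

\subsection{Correlation functions with chiral primary operators}

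For every surface operator \eqref{bg} and every CPO, the probe brane correlator is
\begin{equation}
\boxed{\;\cG_H(\zeta)=\sum_{i=1}^nH\big(\chi_{(i)}(\zeta)\big)+\int_S\frac{\Theta}{(1+\rho)^\Delta},\qquad
\Theta\equiv dd^cH\wedge\left(\frac{dd^c|z|^2}{|z-\zeta|^2}-\frac{dd^c|\chi|^2}{|\chi|^2}\right).\;}
\label{main}
\end{equation}
To show this, we integrate \eqref{raw} by parts three times. Appendix \ref{app:bdy} shows that the integrals converge absolutely, and that boundary terms can arise only at the $n$ points $v=0$.

First, \eqref{euler} gives
\[
d\left[\frac{H\,d^c\log|\chi|^2\wedge B}{(1+\rho)^\Delta}\right]=\frac\Delta2\,\frac{H}{(1+\rho)^\Delta}\big(\{\tau\}-2\{\tau,\xi\}\big)\wedge B .
\]
The three-form is smooth at $v=0$, so the second term of \eqref{raw} drops out.

The second step is modelled on the Lelong-Jensen formula \cite{Dem}. Define
\[
\Psi_0(\rho)=\int_\rho^\infty\frac{dt}{t(1+t)^\Delta},\qquad \Psi=\Psi_0+(1+\rho)^{-\Delta},
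\]
so that $(\rho\del_\rho)^2\Psi=\Delta(\Delta+1)\rho^2(1+\rho)^{-\Delta-2}$. Away from $v=0$ we have
\[
dd^c\log\rho\wedge(A-B)=A^2-B^2=0 .
\]
Hence the first term of \eqref{raw} equals $\int H\,dd^c\Psi\wedge(A-B)$. We remove small balls around $v=0$ and use
\[
(H\,dd^c\Psi-\Psi\,dd^cH)\wedge(A-B)=d\big[(H\,d^c\Psi-\Psi\,d^cH)\wedge(A-B)\big].
\]
Near $v=0$ we have $\Psi\simeq-\log|v|^2$, and $d^c\log|v|^2\wedge A$ has unit integral over a three-sphere. Each ball thus contributes $H(\chi_{(i)}(\zeta))$, and
\begin{equation}
\cG_H=\sum_iH\big(\chi_{(i)}(\zeta)\big)+\int_S\Psi\,dd^cH\wedge(A-B).
\end{equation}

Third, we use
\[
d\left[\Psi_0\,d^c\log\frac{|v|^2}{|\chi|^2}\wedge dd^cH\right]
=\left[\Psi_0\,(A-B)-\frac{\{\sigma\}-\{\tau\}}{(1+\rho)^\Delta}\right]\wedge dd^cH .
\]
The boundary term is of order $|v|^2\log|v|$ and vanishes. Since $A+\{\sigma\}=dd^c|z|^2/|v|^2$ and $B+\{\tau\}=dd^c|\chi|^2/|\chi|^2$, we arrive at \eqref{main}.

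By dominated convergence, the integral in \eqref{main} vanishes as $\ep\to0$. The leading term is therefore the classical gauge theory value for all 1/16 BPS operators. If $H$ is holomorphic or antiholomorphic, then $dd^cH=0$ and the classical value is exact.

\subsection{Expansion in the coupling}

Let us define, on each branch,
\begin{equation}
\cD_jH=\Box^{j-1}\left(\frac{\Box H}{|\chi|^{2j}}\right)-j(j-1)\,\Box^{j-2}\left(\frac{\langle|\chi|^2,H\rangle}{|\chi|^{2j+2}}\right),\qquad j\ge1 .
\label{Dj}
\end{equation}
Here $\Box=\sum_m\del_m\delb_m$, and $\langle\cdot,\cdot\rangle$ is given in \eqref{pair}. Suppose first that $\chi$ has no zeros, meaning that $|z||\chi|$ is bounded below on $S$. Then for small $\ep$,
\begin{equation}
\begin{split}
\cG_H=\sum_{i=1}^n\Bigg[&H+\sum_{j=1}^{\Delta-1}\frac{(\Delta-j-1)!}{(\Delta-1)!\,j!}\,\ep^j\,\cD_jH\\
&+\log\frac1\ep\,\sum_{j=\Delta}^\infty\frac{(-1)^{j-\Delta}\,\ep^j\,\cD_jH}{(\Delta-1)!\,(j-\Delta)!\,j!}\Bigg]_{\chi_{(i)}(\zeta)}+\ep^\Delta R(\ep),
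\end{split}
\label{expansion}
\end{equation}
where the series converges and $R$ is analytic at $\ep=0$.

To see this, choose $r_0$ so small that the region $r<r_0$ consists of $n$ balls around $v=0$. The rest of $S$ contributes $\ep^\Delta\int(r+\ep)^{-\Delta}\Theta$, which is $\ep^\Delta$ times an analytic function. In each ball,
\[
\Theta=\frac{d^4x}{\pi^2}\left(\frac{\Box H}{|v|^2}-\frac{\langle|\chi|^2,H\rangle}{|\chi|^2}\right).
\]
The map $v\mapsto v|\chi|$ is a real analytic change of coordinates, with $r$ as the squared radius. The angular integration therefore leaves $\nu(r)\,dr$, where $\nu(r)=\sum_{j\ge1}\nu_jr^{j-1}$ is analytic.

We read off $\nu_j$ from the pole $\nu_j/(j-x)$ of $\int r^{-x}\,\Theta$ at $x=j$. This pole is simple, so we may set $x=j$ in the factor $|\chi|^{-2x}$. The spherical mean formula \eqref{mean} then gives
\begin{equation}
\nu_j=\frac{\cD_jH}{(j-1)!\,j!}.
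\label{nuj}
\end{equation}

It remains to expand $\ep^\Delta\int_0^{r_0}(r+\ep)^{-\Delta}\nu(r)\,dr$. Expanding $\nu$ around $r=-\ep$ shows that this is an analytic function of $\ep$, plus
\[
\ep^\Delta\,\frac{\nu^{(\Delta-1)}(-\ep)}{(\Delta-1)!}\,\log\frac1\ep .
\]
This is the logarithmic series in \eqref{expansion}. The terms below order $\Delta$ follow from
\[
\int_0^\infty\frac{r^{j-1}dr}{(1+r/\ep)^{\Delta}}=\ep^j\,\frac{(j-1)!\,(\Delta-j-1)!}{(\Delta-1)!},\qquad j<\Delta .
\]

If $\chi$ has zeros, the region outside the balls contributes $O(\ep^\gamma)$ for every $\gamma<\Delta/2$, as shown in appendix \ref{app:bdy}. The terms of \eqref{expansion} with $j<\Delta/2$ then remain valid. Eq.~\eqref{main} holds in either case.

\subsection{Examples}

With one scalar, $\langle|\chi|^2,H\rangle=0$. For $H=\chi^a\bar\chi^b$, eq.~\eqref{Dj} becomes
\begin{equation}
\cD_jH=ab\sum_{m_1,\dots,m_j}\del_{m_1}\!\cdots\del_{m_{j-1}}\big(\chi^{a-j-1}\del_{m_j}\chi\big)\;
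\overline{\del_{m_1}\!\cdots\del_{m_{j-1}}\big(\chi^{b-j-1}\del_{m_j}\chi\big)} .
\label{Djone}
\end{equation}
The term $j=1$ is the correction found in \cite{KY}.

\subsubsection{1/2 BPS surface operators}

A 1/2 BPS brane has the form $\chi=\beta/\ell(z)$, with $\beta\in\Cb^3$ constant and $\ell$ linear. After rotations it is $\chi^1=\beta/z^1$. The root in \eqref{curve} is then affine in $p$, so $\cG_{ab}$ is a polynomial in $\ep$. From \eqref{Djone},
\begin{equation}
\cG_{ab}=\chi^a\bar\chi^b\sum_{j=0}^{\min(a,b)}\frac{(\Delta-j-1)!\,a!\,b!}{(\Delta-1)!\,j!\,(a-j)!\,(b-j)!}\left(\frac{\ep}{|\beta|^2}\right)^j .
\end{equation}
This recovers the truncation at order $(\Delta-|k|)/2$ known from \cite{DGM,CGI}.

\subsubsection{1/4 BPS surface operators}

For the example \eqref{example}, the correlators with odd $\Delta$ vanish. For even $\Delta\ge4$,
\begin{equation}
\cG_{ab}=2\chi^a\bar\chi^b\left[1+\frac{ab\,\eta}{4(\Delta-1)}\frac{\ep}{\beta^2}
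+\frac{ab\,\big(ab\,\eta^2-4(\Delta-2)\big)}{32(\Delta-1)(\Delta-2)}\frac{\ep^2}{\beta^4}+O(\ep^3)\right].
\label{NNLO}
\end{equation}
For $\Delta=2$, each branch has $\cD_2H=\eta^2H/16\beta^4$. Then \eqref{expansion} reproduces the logarithm in \eqref{closedexp}.

None of the correlators with even $\Delta$ and $|k|<\Delta$ terminates. Indeed, for $j\ge\Delta$, eq.~\eqref{Djone} pairs the $j$-th derivatives of $(z^1z^2)^{(j-a)/2}$ and $(z^1z^2)^{(j-b)/2}$. These derivatives vanish if $j-a$ is even. If $j-a$ is odd, both exponents are half-odd integers. The term with all $m_l=1$ is then nonzero, and no other term has the same power of $d_1$. So the first logarithm occurs at order $\Delta$ for odd $a$, and at order $\Delta+1$ for even $a$.

Let us now consider an arbitrary $P$, allowing zeros of $\chi$. \emph{All correlators are polynomials in $\ep$ if and only if $P$ is a product of linear factors, that is, if and only if the brane is a union of 1/2 BPS branes.} One direction follows from the previous subsection, because \eqref{curve} is additive over the factors of $P$.

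For the converse it is enough that $\cG_{11}$ be a polynomial at a single point $\zeta$. Let $M(t)$ be the average of $\sum_l|w_l(x)|^2$ over the circle $|x|^2=t$. Then \eqref{G11} reads
\[
\cG_{11}=D\ep+2\ep^2\int_0^\infty\frac{M(t)\,dt}{(t+\ep)^3}.
\]
Since $P$ has a nonzero $w^D$ term, $M(t)\le C(1+t)$. A polynomial $\cG_{11}$ must therefore be affine in $\ep$. The integral transform is an iterated Laplace transform, so it is injective, and it maps affine functions to affine functions. Hence $M$ is affine.

Near $x=0$ the roots fall into Puiseux cycles $w=\sum_{h\ge0}c_hx^{h/e}$. By Parseval's identity each cycle contributes $e\sum_h|c_h|^2t^{h/e}$ to $M$. These terms are nonnegative and cannot cancel, so only the exponents $0$ and $1$ occur. Every branch of the curve is thus a line, and $P$ factorizes.

\section{Comparison with the gauge theory}
\label{sec:gauge}

In this section we take $H=Y^\Delta$, where $Y=y\cdot\chi$ and $y\in\Cb^6$ is null. Such polynomials span all harmonic polynomials. We write $Y_i=y\cdot\chi_{(i)}(\zeta)$. For generic $y$ the $Y_i$ are nonzero, and they are distinct for distinct branches.

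\subsection{Discrepancy at two loops}
\label{sec:two}

The natural comparison is between the coefficient of $\ep^2$ in \eqref{expansion} and the large $N$, large $\beta$ limit of the two-loop correlator. \emph{Suppose these agree for all null $y$, for $\zeta$ in an open set, and for $6n$ consecutive values of $\Delta\ge5$. Then the brane is a union of 1/2 BPS branes.} In the gauge theory we assume only that there is a loop expansion around \eqref{bg}. The argument does not depend on the boundary conditions at the singularities.

Let $\delta$ be the fluctuation of $y\cdot\phi$ at $\zeta$, and extend $Y_i$ by zero for $i>n$. The term of order $m$ in $\delta$ in $\Tr(y\cdot\phi)^\Delta$ is
\begin{equation}
\frac\Delta m\sum_{i_1,\dots,i_m}\delta_{i_1i_2}\cdots\delta_{i_mi_1}\oint\frac{dx}{2\pi i}\,\frac{x^{\Delta-1}}{(x-Y_{i_1})\cdots(x-Y_{i_m})}.
\end{equation}
For $\Delta>m$ there is no pole at $x=0$. The residue at $Y_i$ is $Y_i^\Delta$ times a polynomial in $\Delta$ of degree less than $m$. The regularized correlators of $\delta$ do not depend on $\Delta$, and only $m\le4$ contributes at two loops. For $\Delta\ge5$ the two-loop term therefore has the form
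\begin{equation}
\sum_{i=1}^nY_i^\Delta\,Q_i(\Delta),\qquad Q_i\ \text{polynomials of degree at most }4 .
\label{pert}
\end{equation}
After the factor $\beta^\Delta$ is removed, these sequences form a fixed finite dimensional vector space. The form \eqref{pert} thus survives the removal of the regulator and the limits $N\to\infty$ and $\beta\to\infty$. Field renormalization preserves it as well. There is no further freedom in the normalization of $\cO_H$, whose two-point function is protected.

In the gravity side, $\cD_2(Y^\Delta)$ is $Y^\Delta$ times a quartic polynomial in $\Delta$. This polynomial vanishes at $\Delta=1$, because $dd^cY=0$. For $\Delta\ge5$ the coefficient of $\ep^2$ is therefore
\begin{equation}
\sum_i\frac{\cD_2(Y^\Delta)}{2(\Delta-1)(\Delta-2)}\bigg|_i
=\sum_iY_i^\Delta\left[\tilde Q_i(\Delta)+\frac{1}{\Delta-2}\,\frac{\cD_2(Y^2)}{2Y^2}\bigg|_i\right],
\label{pole}
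\end{equation}
with quadratic polynomials $\tilde Q_i$.

Now multiply the difference of \eqref{pert} and \eqref{pole} by $\Delta-2$. The result is a combination of the sequences $\Delta^hY_i^\Delta$ with $0\le h\le5$. These are linearly independent on any $6n$ consecutive integers, since they solve a linear recurrence of order at most $6n$. Coincident branches can be grouped, as their residues simply add.

Agreement thus forces $\cD_2(Y^2)=0$ on every branch, for generic $y$ and hence for all null $y$. So $\cD_2$ annihilates every quadratic harmonic polynomial. In appendix \ref{app:D2} we show that this happens only for $\chi=\beta/\ell(z)$, which proves the claim.

The discrepancy cannot be removed by changing the map between the classical solution and the brane. The terms of orders $0$ and $1$ in \eqref{expansion} are $Y^\Delta$ and $\ep\Delta Y^{\Delta-2}\sum_m\del_mY\delb_mY/|\chi|^2$. A shift $\chi\to\chi+\ep\,\delta_1\chi+\ep^2\delta_2\chi$ therefore changes \eqref{pole} only by terms of the form \eqref{pert}.

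The pole is visible in the example \eqref{NNLO}. For $a=\Delta-1$ and $b=1$, the relative second order correction is
\begin{equation}
\frac{\ep^2}{32\beta^4}\left(\eta^2-4+\frac{\eta^2}{\Delta-2}\right).
\end{equation}
Perturbation theory requires $\Delta$ times this expression to be a polynomial in $\Delta$.

\subsection{Logarithm from wrapping diagrams}
\label{sec:wrap}

The logarithm in \eqref{expansion} does have a counterpart in the gauge theory. Near $\zeta$, the fields connecting the $i$-th eigenvalue with the $U(N-n)$ block have mass $|\chi_{(i)}|$, while the fields inside that block are massless. Consider the diagrams in which all $\Delta$ legs of the CPO are massless and end on one heavy loop. They are of order $\lambda^\Delta$. Such wrapping contributions to one-point functions are discussed for other defects in \cite{KZ}.

We work in the background Feynman gauge, where each leg carries the propagator $g_{YM}^2\,y/8\pi^2|v|^2$. All legs are equal, so the planar sum is determined by the abelian one-loop action $\Gamma[X]$ of a charged multiplet of mass $|X|$. There are $\Delta$ cyclic contractions, each with $\Delta$ index loops. For each branch this gives
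\begin{equation}
W=-\Delta\left(\frac{\ep}{2}\right)^\Delta[t^\Delta]\;\Gamma\!\left[\chi-\frac{t\,y}{|v|^2}\right],
\label{W}
\end{equation}
where $[t^\Delta]$ extracts a Taylor coefficient.

For $r\gg1$ we can expand $\Gamma$ in derivatives. By supersymmetry the spin traces cancel for fewer than four insertions of $F_{\mu I}=\del_\mu X_I$. The leading term is the reduction of the $F^4$ term of \cite{FT},
\begin{equation}
\Gamma[X]=\frac1{16\pi^2}\int d^4x\,\frac{(\tr\mathcal M)^2-2\tr\mathcal M^2}{|X|^4},\qquad \mathcal M_{\mu\nu}=\del_\mu X\cdot\del_\nu X .
\end{equation}
There is also a Wess-Zumino term \cite{TZ}. Its $t$-derivative is proportional to the determinant of the six vectors $\chi$, $y$, $\del_\mu\chi$. This vanishes because $\chi=-x^\mu\del_\mu\chi$.

Put $G=|v|^{-2}$, and let $\mathcal M_0$ be $\mathcal M$ at $t=0$. Define
\[
\hat{\mathcal M}=\mathcal M_0-\tfrac12\tr\mathcal M_0,\qquad n_0=(\tr\mathcal M_0)^2-2\tr\mathcal M_0^2 .
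\]
Since $y^2=0$ and $(\del_\mu G)^2=4G^3$,
\begin{gather*}
|X|^2=|\chi|^2-2tGY,\\
(\tr\mathcal M)^2-2\tr\mathcal M^2=n_0+8t\,\del_\mu Y\hat{\mathcal M}_{\mu\nu}\del_\nu G-16t^2G^3(\del_\mu Y)^2 .
\end{gather*}
We extract the coefficient of $t^\Delta$ and use $4\Box H=\Delta(\Delta-1)Y^{\Delta-2}(\del_\mu Y)^2$. This gives
\begin{equation}
W=\int\frac{d^4x}{16\pi^2\rho^\Delta}\left[\frac{16\,\Box H}{|v|^2}+\frac{4\Delta}{|\chi|^2}\,\del_\mu H\hat{\mathcal M}_{\mu\nu}\del_\nu\log|v|^2-\Delta(\Delta+1)\frac{n_0H}{|\chi|^4}\right].
\end{equation}

Because $\chi$ is holomorphic, $\mathcal M_0$ has eigenvalues $(m_1,m_1,m_2,m_2)$. Then $n_0=8m_1m_2$, and $\hat{\mathcal M}$ has eigenvalues $-(m_2,m_2,m_1,m_1)$. In terms of $\Lambda=dd^c|\chi|^2/|\chi|^2$ we obtain
\begin{equation}
W=\int\frac1{\rho^{\Delta}}\left[dd^cH\wedge\frac{dd^c|z|^2}{|v|^2}-\Delta\,dH\wedge d^c\log|v|^2\wedge\Lambda-\frac{\Delta(\Delta+1)}4H\Lambda^2\right].
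\end{equation}
Eq.~\eqref{euler} implies $dH\wedge d^c\log|\chi|^2\wedge\Lambda=\frac\Delta4H\Lambda^2$. Therefore
\[
d\big(\rho^{-\Delta}d^cH\wedge\Lambda\big)=\rho^{-\Delta}\left[dd^cH\wedge\Lambda-\Delta\,dH\wedge d^c\log|v|^2\wedge\Lambda-\frac{\Delta(\Delta+1)}4H\Lambda^2\right],
\]
and we conclude that
\begin{equation}
W=\int\left[\frac{\Theta}{\rho^\Delta}+d\big(\rho^{-\Delta}d^cH\wedge\Lambda\big)\right].
\label{match}
\end{equation}
The first term is the large $\rho$ limit of the integrand in \eqref{main}, including its normalization.

The derivative expansion applies for $1\ll r<r_0$, and $r_0$ is of order $\beta^2$. In this range the total derivative gives only powers of the limits of integration. Terms with more derivatives are suppressed by powers of $1/r$, so their logarithms are subleading in $1/\beta^2$. By \eqref{nuj}, the leading logarithm generated around the insertion point is
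\begin{equation}
\frac{\ep^\Delta\log\beta^2}{(\Delta-1)!\,\Delta!}\sum_i\cD_\Delta H\big|_{\chi_{(i)}(\zeta)} .
\end{equation}
Its coefficient is exactly that of the first logarithm in \eqref{expansion}. The arguments differ, being $\beta^2$ here and $\beta^2/\ep$ there. The reason is that the distance integral is cut off at $1/|\chi|$ in the gauge theory, and at $\sqrt\ep/|\chi|$ on the brane.

The derivative expansion can also fail close to the singularities and zeros of $\chi$. We have not analyzed those regions, so this check concerns only the logarithm generated around $\zeta$.

\section{Discussion}
\label{sec:disc}

We have computed the probe D3-brane correlators of all CPO's with all the surface operators of \cite{KY}, exactly in $\lambda/\beta^2$. The two questions of \cite{KY} then have negative answers. For the one-scalar operators the series does not terminate, and in general it does not agree with perturbation theory to all orders. In both statements the only possible exceptions are unions of 1/2 BPS branes.

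The discrepancy does not contradict the AdS/CFT correspondence. The brane computation takes $\lambda$ large first, while perturbation theory takes it small. Our result indicates that the coefficient of $\beta^{-4}$ relative to the classical term is a nontrivial function of $\lambda$. This is the order of limits effect anticipated in \cite{KY}, and it resembles the three-loop discrepancy of \cite{SS}. It would be interesting to find this function.

The argument of section \ref{sec:two} shows that a discrepancy exists, but it does not compute the two-loop term. It says nothing about a single value of $\Delta$, and it gives no obstruction at one loop. For $\Delta=2$, the term $\lambda^2\log\lambda$ in \eqref{closedexp} is likewise absent from a loop expansion.

We have worked in the probe approximation throughout. Formula \eqref{main} should give the asymptotic fields of the corresponding bubbling geometries, to first order in the number of branes. It may be useful in constructing them.

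\appendix

\section{Conventions for differential forms}
\label{app:conv}

We use $d^c=\frac{i}{4\pi}(\delb-\del)$, so that $dd^c|z^1|^2=dx^0dx^1/\pi$. For $(1,0)$-forms we set
\[
\{\sigma,\tau\}=\frac{i}{4\pi}(\sigma\wedge\bar\tau+\tau\wedge\bar\sigma),\qquad\{\sigma\}=\{\sigma,\sigma\}.
\]
For real functions $f$ and $g$, the $(1,1)$ part of $df\wedge d^cg$ is $\{\del f,\del g\}$, which is symmetric in $f$ and $g$. The $(1,1)$ part of $\re\sigma\wedge\im\tau$ is $\pi\{\sigma,\tau\}$. The tensors $(\re\sigma)^2$ and $(\im\sigma)^2$ both have Hermitian part $\frac12|\sigma|^2$, whose $(1,1)$-form is $\frac\pi2\{\sigma\}$. We also define
\begin{equation}
\langle f,g\rangle=f_{1\bar1}g_{2\bar2}+f_{2\bar2}g_{1\bar1}-f_{1\bar2}g_{2\bar1}-f_{2\bar1}g_{1\bar2},\qquad
dd^cf\wedge dd^cg=\langle f,g\rangle\frac{d^4x}{\pi^2},
\label{pair}
\end{equation}
where subscripts denote derivatives.

\section{Convergence and boundary terms}
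\label{app:bdy}

We treat each irreducible component of $S$ separately. By resolution of singularities, there is a smooth projective model of $S$ on which the maps $[v]$, $[\chi]$, $[1:v]$, $[1:\chi]$ and $[1:v\otimes\chi]$ are holomorphic. We can also arrange that their zero and polar divisors have normal crossings.

In local coordinates $(x_1,x_2)$, each of $v$ and $\chi$ is then a Laurent monomial times a nonvanishing holomorphic vector. So $A$ and $B$ are smooth, while $\sigma$, $\tau$ and $\xi$ have at most logarithmic poles $dx_l/x_l$. The forms $H$, $dH$ and $dd^cH$ are $|\chi|^\Delta$ times forms with bounded coefficients in $dx_l/x_l$, $d\bar x_l/\bar x_l$ and smooth forms.

On $S$ we have $|\chi|^2\le C(1+\rho)$. Indeed, $\chi$ is bounded for small $|v|$, and elsewhere $|\chi|^2\le Cr$. Apart from $v=0$, the logarithmic poles therefore lie on curves where $\chi=0$ or $\rho=\infty$. Every form that we integrate in \eqref{raw} and afterwards carries a scalar factor bounded by
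\[
C\,\frac{|\chi|^\Delta\,(1+|\log\rho|)}{(1+\rho)^{\Delta}}\le C'\min(1,|\chi|)^\Delta\,\frac{1+|\log\rho|}{(1+\rho)^{\Delta/2}} .
\]
This vanishes like a positive power of $|x_l|$ along each such curve. Hence the four-forms are absolutely integrable, and the three-forms have vanishing flux through small tubes around these curves. Near $v=0$, the form $\Theta$ is $O(|v|^{-2})$ and is integrable.

For $\ep\le1$ and $0<\gamma<\Delta/2$ we have $(1+r/\ep)^{-\Delta}\le\ep^\gamma\min(r^{-\gamma},r^{-\Delta})$. Outside fixed balls around $v=0$,
\[
|\chi|^\Delta\min(r^{-\gamma},r^{-\Delta})\le C\min\big(|\chi|^{\Delta-2\gamma},\,r^{-\Delta/2}\big).
\]
This again vanishes like a positive power along the same curves. So that region contributes $O(\ep^\gamma)$ to \eqref{main}, even if $\chi$ has zeros.

\section{Vanishing of the two-loop pole}
\label{app:D2}

Suppose that on one branch $\cD_2$ annihilates all quadratic harmonic polynomials, for $\zeta$ in an open set. We regard $\chi$ as a column vector. Then the $3\times3$ matrix $\cD_2(\chi\chi^\dagger)$ is a multiple of the identity. With $\tau_l=\del_l\log|\chi|^2$, eq.~\eqref{Dj} gives
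\begin{equation}
\begin{split}
|\chi|^4\,\cD_2(\chi\chi^\dagger)={}&\sum_{m,l}(\chi_{ml}-2\tau_l\chi_m)(\chi_{ml}-2\tau_l\chi_m)^\dagger\\
&-2\,\Box\log|\chi|^2\sum_m\chi_m\chi_m^\dagger-\frac{2\langle|\chi|^2,\chi\chi^\dagger\rangle}{|\chi|^2}.
\end{split}
\end{equation}

By rotations and rescalings we may take $\zeta=(1,0)$ and $|\chi(\zeta)|=1$. Homogeneity gives
\[
\chi_1=-\chi,\qquad\chi_{11}=2\chi,\qquad\chi_{12}=-2\chi_2,\qquad\tau_1=-1 .
\]
Write $\chi_2=\tau_2\chi+\chi_\perp$, where $\chi_\perp$ is orthogonal to $\chi$, and put $U=\chi_{22}-2\tau_2\chi_2$. The first sum is $UU^\dagger+4\chi_\perp\chi_\perp^\dagger$. Moreover $\Box\log|\chi|^2=|\chi_\perp|^2$ and $\langle|\chi|^2,\chi\chi^\dagger\rangle=\chi_\perp\chi_\perp^\dagger+|\chi_\perp|^2\chi\chi^\dagger$. Hence
\begin{equation}
\cD_2(\chi\chi^\dagger)=UU^\dagger-K,\qquad
K=2|\chi_\perp|^2\big(2\chi\chi^\dagger+\chi_2\chi_2^\dagger\big)-2\chi_\perp\chi_\perp^\dagger .
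\end{equation}
Our assumption is that $UU^\dagger=K+c$ for some real $c$.

Suppose that $\chi_\perp\ne0$. The matrix $K$ has a zero eigenvalue, in the direction orthogonal to $\chi$ and $\chi_\perp$. It also has a positive eigenvalue, because $\chi^\dagger K\chi>0$. Since $UU^\dagger$ is nonnegative with rank at most one, $c=0$ and $K$ has rank one. In the basis $(\chi,\chi_\perp/|\chi_\perp|)$,
\[
\frac{K}{2|\chi_\perp|^2}=\begin{pmatrix}2+|\tau_2|^2&\tau_2|\chi_\perp|\\ \bar\tau_2|\chi_\perp|&|\chi_\perp|^2-1\end{pmatrix}.
\]
The determinant vanishes when $2|\chi_\perp|^2=2+|\tau_2|^2$. In invariant form this is
\begin{equation}
2\,\Box\log|\chi|^2=\sum_m\big|\del_m\log|\chi|^2\big|^2+\frac1{|z|^2}.
\label{pde}
\end{equation}
It holds on an open set. By real analyticity it holds on the whole irreducible component, away from poles, zeros and branch points.

That component has a pole, because $\chi$ is a nonzero meromorphic section of three copies of a negative line bundle over the compact curve of orbits. Rotate the pole to $z^2=0$, and set $z^1=1$, $z^2=x$. Then $\chi=x^{-\mu}\chi_0(x^{1/e})$, with $\mu>0$ and $\chi_0$ holomorphic and nonzero at the origin. The right hand side of \eqref{pde} grows like $\mu^2/|x|^2$, whereas the left hand side is $O(|x|^{2/e-2})$. This is a contradiction.

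Therefore $\chi_\perp$ vanishes identically, and $\chi=\beta/\ell(z)$ with $\beta\in\Cb^3$ constant and $\ell$ homogeneous of degree one. Now $K=0$, and $UU^\dagger=c$ forces $U=-\beta\,\ell_{22}/\ell^2$ to vanish. The other second derivatives of $\ell$ vanish by homogeneity. So $\ell$ is linear, and the branch is 1/2 BPS.

\section{Some useful formulas}

For a real analytic function $f$ on $\Cb^2$, the mean over the sphere $|v|^2=t$ is
\begin{equation}
\sum_{l\ge0}\frac{t^l\,\Box^lf(\zeta)}{l!\,(l+1)!},
\label{mean}
\end{equation}
and $d^4x/\pi^2$ equals $t\,dt$ times the normalized measure on the sphere.

For $m\ge0$ we have
\begin{equation}
\frac2\pi\int d^2x\,\frac{|x^2+m|}{(1+|x|^2)^3}=\int_0^{\pi/2}d\theta\,\sqrt{\sin^2\theta+m^2\cos^2\theta}.
\label{elliptic}
\end{equation}
To see this, let $\gamma_0,\gamma_1$ be independent standard complex Gaussian variables, and put $Z=\gamma_1^2+m\gamma_0^2$. The substitution $x=\gamma_1/\gamma_0$ shows that the left hand side is the expectation $\mathbb E|Z|$. The phase of $Z$ is uniform and independent of $|Z|$, so $\mathbb E|Z|=\frac\pi2\mathbb E|\re Z|$.

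We can write $\re Z=g_1g_1'+m\,g_0g_0'$ with four independent standard real Gaussians. Averaging over $g_0'$ and $g_1'$ gives
\[
\mathbb E|Z|=\sqrt{\frac\pi2}\;\mathbb E\sqrt{g_1^2+m^2g_0^2}.
\]
Polar coordinates in the $(g_0,g_1)$-plane then give \eqref{elliptic}.

\end{document}
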